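\documentclass[11pt]{article}

\usepackage[top=1in, bottom=1.25in, left=0.75in, right=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\asat}{\alpha_{\mathsf{SAT}}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Sharp disorder chaos and hardness of finding isolated solutions\\ of the Binary Perceptron}
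\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the amount of noise at which the uniform measure on the solutions of the symmetric binary perceptron becomes chaotic in transport distance. It is of order $n^{-2}$ for Gaussian disorder and $n^{-3/2}$ for Rademacher disorder, and the total variation distance has an explicit limit in the critical window. We then show that at any noise level much larger than $1/n$, chaos holds for \emph{every} measure carried by isolated solutions, in both the symmetric and the asymmetric model. Consequently, at every density, stable algorithms, polynomials of degree $o(n)$ and Boolean circuits of low depth find an isolated solution with probability $o(1)$. This answers questions of El Alaoui and Gamarnik and of Gong, Huang, Li and Sellke.
\end{abstract}

\section{Introduction}

We study how the solutions of the binary perceptron respond to a small perturbation of the input, and what this implies for algorithms. Let $G$ be an $m\times n$ matrix with rows $g_1,\dots,g_m$, where $m=\lfloor\alpha n\rfloor$ and $\alpha>0$. Its entries are independent and are either standard normal (the Gaussian case) or uniform signs (the Rademacher case). Write $\Sigma_n=\{-1,+1\}^n$. Given a closed interval $U\ne\R$ with non-empty interior, the set of solutions is
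\begin{equation}
S(G)=\big\{x\in\Sigma_n \,:\, \la g_a,x\ra/\sqrt n\in U~\mbox{ for all }1\le a\le m\big\}\,.
\end{equation}
The choice $U=[-\kappa,\kappa]$ is the Symmetric Binary Perceptron (SBP) of~\cite{APZ}, and $U=[\kappa,\infty)$ is the asymmetric model. A solution is \emph{$\ell$-isolated} if no other solution is within Hamming distance $\ell$ of it. We denote the set of such solutions by $S_\ell(G)$.

Let $\phi$ be the standard normal density and $p=\int_{-\kappa}^{\kappa}\phi$. The SBP has solutions with high probability (whp) when $\alpha<\asat(\kappa):=-\log 2/\log p$, and all but a vanishing fraction of them are $\Omega(n)$-isolated~\cite{PX,ALS}; see~\cite{GL} for the analogous property of other perceptron models. Efficient algorithms nevertheless find solutions at low density~\cite{KR,BS,ALS2}.

El Alaoui and Gamarnik~\cite{AG} proved that the uniform measure on the solutions of the SBP has \emph{Transport Disorder Chaos} (TDC): replacing $G$ by a copy $G_t$ with entrywise correlation $t$ moves this measure by order $\sqrt n$ in Wasserstein distance. Their theorem requires $1-t\ge C(\log n)^2/n^2$ in the Gaussian case and $1-t\ge C(\log n)^2/n$ in the Rademacher case. They deduced that stable algorithms and low-depth circuits cannot sample solutions, and asked whether these algorithms can find even one isolated solution.

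The closest result on this question is due to Gong, Huang, Li and Sellke~\cite{GHLS}, for Gaussian disorder. Suppose that the output of an algorithm, run with a fixed seed, moves by $o(\sqrt\ell)$ in Euclidean norm under a noise $1-t\gg(\log n)/n$. They show that it locates an $\ell$-isolated solution with probability at most $0.84233+o(1)$, and with probability $o(1)$ if it is also assumed to locate some solution whp. They allow $\ell=\Theta(n)$ in the asymmetric model, but need $\ell\le\sqrt n/(\log n)^2$ in the SBP, and they leave an unconditional $o(1)$ bound as an open problem. Li and Schoenbach~\cite{LS} obtained an $o(1)$ bound for a different class, that of online algorithms.

We strengthen the chaos theorem of~\cite{AG} in two directions. First, we find its exact range (Theorem~\ref{thm:uniform}). The uniform measure has TDC \emph{if and only if} $1-t=\Omega(n^{-2})$ in the Gaussian case, and if and only if $1-t=\Omega(n^{-3/2})$ in the Rademacher case. Second, we remove the assumption that the measure is uniform (Theorem~\ref{thm:isolated}). Once $n(1-t)\to\infty$, every rule which assigns to $G$ a measure on its isolated solutions has TDC, for every $U$ and $\alpha$. It follows that stable algorithms, in the broad sense of~\cite{AG}, find an isolated solution with probability $o(1)$. We also obtain the bound $o(1)$ in the setting of~\cite{GHLS}, for all $\ell$, both models and both disorders.

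The first theorem comes from a second moment computation for the number of solutions that survive the noise. For the second we start from an observation of~\cite{GHLS}: a small ball which contains an isolated solution contains exactly one solution. Our main new ingredient is that a large but constant number of fresh constraints is unlikely to leave exactly one point of any set of small diameter. (An anti-concentration argument for unique completions, which acts on columns rather than rows, appears in~\cite{LS}.) It remains to pass from a small noise on all rows to a complete resampling of a few rows. For a function of $G$ this is a Fourier computation. For a measure depending on $G$, we group the likely positions of isolated solutions into clusters and follow each cluster as the entries are resampled one at a time. This is in the spirit of the Markov type arguments for Wasserstein spaces in~\cite{ANN}.

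One question which we do not settle is the exact noise threshold for finding isolated solutions. Appendix~\ref{app} shows that the scale $1/n$ is optimal up to a factor $(\log n)^2$ in the Gaussian SBP at low density. We do not know whether this factor can be removed.

\section{Instability of typical solutions and of isolated solutions}

We use the perturbations of~\cite{AG}. Let $t\in[0,1]$.
\begin{enumerate}
\item {\bf The Gaussian case:} $G_t=tG+\sqrt{1-t^2}\,W$, where $W$ is an independent copy of $G$.
\item {\bf The Rademacher case:} each entry of $G$ is kept with probability $t$ and otherwise replaced by a fresh sign, independently over the entries.
\end{enumerate}
We write $d_H$ for the Hamming distance, with $d_H(x,\emptyset)=\infty$, and $\dTV$ for the total variation distance. We let $W_2(\mu,\nu)^2$ be the minimum of $\E\|X-Y\|_2^2=4\E d_H(X,Y)$ over the couplings of two measures $\mu,\nu$ on $\Sigma_n$. A family of probability measures $(\nu_G)$, always assumed measurable in $G$, has TDC along $(t_n)$ if $W_2(\nu_G,\nu_{G_{t_n}})^2\ge cn$ whp for some constant $c>0$.

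In the SBP, let $\mu_G$ be the uniform measure on $S(G)$ (arbitrary if this set is empty), and put
\begin{equation}
\lambda_n(t)=\frac{2\alpha\phi(\kappa)}{\sqrt\pi\,p}\,n\sqrt{1-t}\quad\mbox{(Gaussian)}\,,\qquad
\lambda_n(t)=\frac{\alpha\phi(\kappa)}{p}\,n^{3/2}(1-t)\quad\mbox{(Rademacher)}\,.
\end{equation}

\begin{theorem}\label{thm:uniform}
Consider the SBP with either disorder and $\alpha<\asat(\kappa)$. There exists $\delta=\delta(\alpha,\kappa)>0$ such that, if $t_n\in[0,1]$ and $\lambda_n(t_n)\to\lambda\in[0,\infty]$, then in probability
\begin{equation}\label{eq:profile}
\dTV(\mu_G,\mu_{G_{t_n}})\to1-e^{-\lambda}\,,\qquad
\mu_G\big(\{x: d_H(x,S(G_{t_n}))>\delta n\}\big)\to1-e^{-\lambda}\,.
\end{equation}
Consequently
\begin{equation}\label{eq:w2}
4\delta(1-e^{-\lambda})-o_{\P}(1)\le\frac1nW_2(\mu_G,\mu_{G_{t_n}})^2\le4(1-e^{-\lambda})+o_{\P}(1)\,,
\end{equation}
and $(\mu_G)$ has TDC along an arbitrary sequence $(t_n)$ if and only if $\liminf\lambda_n(t_n)>0$.
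\end{theorem}

\begin{theorem}\label{thm:isolated}
For every $U$ and $\eps>0$ there exist $C,n_0$ such that the following holds for either disorder and all $n\ge n_0$, $m\ge1$, $0<\ell\le n/4$ and $t\in[0,1)$. Let $(\nu_G)$ be any family of probability measures on $\Sigma_n$. Given $(G,G_t)$, let $(X,Y)$ be any coupling of $\nu_G$ and $\nu_{G_t}$. Then
\begin{equation}
\P\Big(X\in S_\ell(G),~Y\in S_\ell(G_t),~d_H(X,Y)\le\frac{\ell}{60}\Big)\le\eps+\frac{C}{m(1-t)}\,.
\end{equation}
In particular, if $m=\lfloor\alpha n\rfloor$, $0<\iota\le1/4$, $\nu_G(S_{\iota n}(G))\to1$ in probability and $n(1-t_n)\to\infty$, then $W_2(\nu_G,\nu_{G_{t_n}})^2\ge\iota n/16$ whp.
\end{theorem}

\begin{remark}
It was suggested in~\cite[Remark 1]{AG} that $n\sqrt{1-t_n}\to\infty$ should suffice for TDC in the Gaussian case. By Theorem~\ref{thm:uniform} a positive lower bound is already enough, and is necessary. The theorem also shows that the two disorders have different thresholds.
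\end{remark}

\paragraph{The number of solutions} The only results on the perceptron that we import concern $N=|S(G)|$ in the SBP, and they are needed only for Theorem~\ref{thm:uniform}. Below, $(Z_0,Z_R)$ denotes a pair of standard normal variables with correlation $R$, and $q(R)=\P(|Z_0|\le\kappa,|Z_R|\le\kappa)$.

\begin{lemma}[Consequence of~\cite{ALS,SS}]\label{lem:N}
For either disorder and $\alpha<\asat(\kappa)$:
\begin{enumerate}
\item[(i)] $\lim_{\eps\to0}\limsup_{n}\P(N\le\eps\E N)=0$;
\item[(ii)] $\E N^2=O((\E N)^2)$;
\item[(iii)] for some $\eps_n\to0$, the expected number of pairs $x,y\in S(G)$ with $|\la x,y\ra|>\eps_nn$ is $o((\E N)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the Rademacher case $L=N/\E N$ has a log-normal limit in distribution~\cite[Theorem 2.1]{ALS}. In the Gaussian case the same holds for the corresponding ratio $L^*$ with $\lfloor\asat n-\eta\log n\rfloor$ rows, for a small $\eta>0$~\cite[Proposition 2.1]{SS}. Since $L$ is the conditional expectation of $L^*$ given the first $m$ rows, Markov's inequality gives $\P(L\le\eps)\le\P(L^*\le\sqrt\eps)+\sqrt\eps$.

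(ii) In the Rademacher case, \cite[Lemma 3.1]{ALS} gives $\E[N^2e^{-2Y}]\le2(\E N)^2$ for large $n$, where the random variable $Y$ is bounded uniformly in $n$. For the Gaussian case fix $\alpha'\in(\alpha,\asat)$ and let $I(R)=\log2-H(\frac{1+R}2)$, with $H$ the binary entropy. By~\cite[Lemma 3.4]{ALS}, $\alpha'\log(q(R)/p^2)\le I(R)$ on $[-1,1]$. Taking for $R$ the average of $n$ independent signs,
\[
\E N^2/(\E N)^2=\E\big[(q(R)/p^2)^m\big]\le\E e^{(\alpha/\alpha')nI(R)}\,.
\]
This is bounded, because $\P(nI(R)\ge u)\le2e^{-u}$ by the Chernoff bound.

(iii) For either disorder $\E N^2/(\E N)^2=\E[u_n(R)^m]$, where $u_n(R)$ is the probability that two points with overlap $R$ satisfy one constraint, divided by the square of the probability for one point. By the central limit theorem $u_n-q/p^2\to0$ uniformly, and the Hermite expansion of $\indi_{[-\kappa,\kappa]}$ gives $q(R)\ge p^2+cR^2$ with $c>0$. Hence for fixed $\eps>0$ and large $n$ we have $u_n\ge1+c(\eps)>1$ on $\{|R|>\eps\}$. With $m'=\lfloor\alpha'n\rfloor$, part (ii) at density $\alpha'$ yields
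\[
\E[u_n(R)^m;|R|>\eps]\le(1+c(\eps))^{m-m'}\E[u_n(R)^{m'}]\to0\,.
\]
Now let $\eps\to0$ slowly.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

We show that a fraction $e^{-\lambda}$ of the solutions survives the noise, and that almost none of the others is replaced by a nearby point. Let $g,g_t$ be corresponding rows of $G,G_t$, and define the events
\[
A_x=\{|\la g,x\ra|\le\kappa\sqrt n\}\,,\qquad B_x=\{|\la g_t,x\ra|>\kappa\sqrt n\}\,.
\]

\begin{lemma}\label{lem:onerow}
For either disorder:
\begin{enumerate}
\item[(i)] $\P(A_x\cap B_x)$ is non-increasing in $t$. There is $c=c(\kappa)>0$ such that for large $n$, all $t\in[0,1]$ and all $x,y$ with $1\le d:=d_H(x,y)\le cn$, we have $\P(A_x\cap B_y)\ge c\sqrt{d/n}$.
\item[(ii)] If $t=t_n$, $\lambda_n(t_n)\to\lambda<\infty$ and $\la x,y\ra=o(n)$, then
\[
m\P(B_x\,|\,A_x)\to\lambda\,,\qquad m\P(B_x\,|\,A_x\cap A_y)\to\lambda\,,\qquad m\P(B_x\cap B_y\,|\,A_x\cap A_y)\to0\,.
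\]
\end{enumerate}
\end{lemma}

We first deduce the theorem. Write $t=t_n$, $N'=|S(G_t)|$ and $N_\cap=|S(G)\cap S(G_t)|$. Suppose that $\lambda<\infty$, and let $\Delta_x=\indi\{x\in S(G_t)\}-e^{-\lambda}$. Then
\[
\E\big[(N_\cap-e^{-\lambda}N)^2\big]=\sum_{x,y}\P\big(x,y\in S(G)\big)\,\E\big[\Delta_x\Delta_y\,\big|\,x,y\in S(G)\big]\,.
\]
The rows remain independent under the conditioning. By Lemma~\ref{lem:onerow}(ii), uniformly over $|\la x,y\ra|\le\eps_nn$, each of $x,y$ lies in $S(G_t)$ with conditional probability $e^{-\lambda}+o(1)$, and both do with conditional probability $e^{-2\lambda}+o(1)$. The conditional expectation is therefore $o(1)$ for these pairs, and by Lemma~\ref{lem:N}(ii)--(iii) the sum is $o((\E N)^2)$. If $\lambda=\infty$, then monotonicity in $t$ and comparison with arbitrarily large finite $\lambda$ give $\E N_\cap/\E N=(1-\P(B_x|A_x))^m\to0$. In both cases Lemma~\ref{lem:N}(i) implies
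\begin{equation}\label{eq:survive}
N_\cap/N\to e^{-\lambda}\quad\mbox{in probability.}
\end{equation}
By symmetry $N_\cap/N'\to e^{-\lambda}$ too. When both sets are non-empty, $\dTV(\mu_G,\mu_{G_t})=1-N_\cap/\max(N,N')$. This proves the first limit in~\eqref{eq:profile}.

Next, take $\delta\le c$ so small that $u\log(e/u)\le c\alpha\sqrt u/4$ on $(0,\delta]$. By Lemma~\ref{lem:onerow}(i), the expected number of pairs $x\in S(G)$, $y\in S(G_t)$ with $1\le d_H(x,y)\le\delta n$ is at most
\[
\E N\sum_{1\le d\le\delta n}\binom nd e^{-cm\sqrt{d/n}}\le\E N\sum_{d\ge1}e^{-c\alpha\sqrt{dn}/2}=o(\E N)\,.
\]
By Lemma~\ref{lem:N}(i) there are $o_{\P}(N)$ such pairs, and with~\eqref{eq:survive} this proves the second limit in~\eqref{eq:profile}. That limit gives the lower bound in~\eqref{eq:w2}. The upper bound follows from $W_2^2\le4n\,\dTV$, and the last assertion follows by passing to subsequences. It remains to prove the lemma.

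\begin{proof}[Proof of Lemma~\ref{lem:onerow}]
(i) Let $T_tF(g)=\E[F(g_t)|g]$, and set $D_t(x,y)=\P(A_x\cap B_y)=\P(A_x)-\la\indi_{A_x},T_t\indi_{A_y}\ra$. The operator $T_t$ is diagonal in the Hermite or Walsh basis, with eigenvalues $t^j\ge0$. This gives the monotonicity. By Cauchy--Schwarz and sign symmetry it also gives $D_t(y,y)\le D_t(x,y)$. As $(g,g_t)$ is exchangeable,
\[
\P(A_x\setminus A_y)\le\P(A_x\cap B_y)+\P(B_y^c\cap A_y^c)=D_t(x,y)+D_t(y,y)\le2D_t(x,y)\,.
\]
Write $\la g,y\ra=V'+V$ and $\la g,x\ra=V'-V$, where $V$ is the sum of $g_iy_i$ over the $d$ coordinates on which $x$ and $y$ differ. If $d\le\min(\kappa^2/4,1/2)\,n$, then $A_x\setminus A_y$ contains the intersection of the independent events
\[
\sqrt d\le V\le3\sqrt d\qquad\mbox{and}\qquad\kappa\sqrt n-\sqrt d<V'\le\kappa\sqrt n+\sqrt d\,.
\]
The first has probability bounded below uniformly in $d\ge1$. The second has probability at least $c(\kappa)\sqrt{d/n}$. In the Rademacher case this follows from the local limit theorem, as the interval contains at least $\lfloor\sqrt d\rfloor$ integers of each parity.

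\medskip\noindent(ii) {\bf The Gaussian case:} Let $\sigma=\sqrt{1-t^2}=O(1/n)$. The normalized inner products of $g_t$ with $x$ and $y$ are $tZ+\sigma W$ and $tZ'+\sigma W'$, where $(Z,Z')$ and $(W,W')$ are independent pairs of standard normals, each with correlation $o(1)$. Given $W$, the set of $z\in[-\kappa,\kappa]$ with $|tz+\sigma W|>\kappa$ is an interval ending at $\mathrm{sign}(W)\kappa$, of length
\[
\min\big\{2\kappa,~\big(\sigma|W|-\kappa(1-t)\big)_+/t\big\}\,.
\]
Here $1-t\le\sigma^2$, and the density of $(Z,Z')$ converges uniformly to $\phi\otimes\phi$. By dominated convergence,
\[
\P(A_x\cap B_x)=\big(\phi(\kappa)\E|W|+o(1)\big)\sigma\,,\qquad
\P(A_x\cap A_y\cap B_x)=\big(p\,\phi(\kappa)\E|W|+o(1)\big)\sigma\,,
\]
and $\P(A_x\cap A_y\cap B_x\cap B_y)=O(\sigma^2)$. The claims follow from $\P(A_x\cap A_y)\to p^2$ and $m\sigma\phi(\kappa)\sqrt{2/\pi}\to\lambda p$.

\medskip\noindent{\bf The Rademacher case:} The number of flipped entries in the row is binomial with mean $\theta=n(1-t)/2=O(n^{-1/2})$, and is independent of $g$. With $j$ flips, $A_x\cap B_x$ forces $|\la g,x\ra|$ to be within $2j$ of $\kappa\sqrt n$, which has probability $O(j/\sqrt n)$. So the values $j\ge2$ contribute $O(\theta^2/\sqrt n)=o(1/n)$ in total.

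Let $b$ be the largest integer not exceeding $\kappa\sqrt n$ with the parity of $n$. With one flip, $A_x\cap B_x$ occurs exactly when $|\la g,x\ra|=b$ and the flip increases $|\la g,x\ra|$. The first condition has probability $(4\phi(\kappa)+o(1))/\sqrt n$. Given any such $g$, the second has probability $(n-b)/(2n)\to1/2$. Thus
\[
m\P(A_x\cap B_x)=(2\phi(\kappa)+o(1))\,m\theta/\sqrt n+o(1)\to\lambda p\,.
\]
Given $\la g,x\ra=\pm b$, the variable $\la g,y\ra$ is an affine function of a hypergeometric variable. It has mean $o(\sqrt n)$ and variance $(1+o(1))n$, and is asymptotically normal. Hence $A_y$ has conditional probability $p+o(1)$, while $\{|\la g,y\ra|=b\}$ has conditional probability $o(1)$. Since $\P(A_x)\to p$ and $\P(A_x\cap A_y)\to p^2$, the three limits follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:isolated}}

Under any coupling, $\P(X=x,Y=y\,|\,G,G_t)\le\sqrt{\nu_G(x)\nu_{G_t}(y)}$. The theorem therefore follows from the next proposition, applied to $f(G,x)=\sqrt{\nu_G(x)}\,\indi\{x\in S_\ell(G)\}$.

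\begin{proposition}\label{prop:form}
For every $U$ and $\eps\in(0,1)$ there exist $C,n_0$ such that, for either disorder and $n,m,\ell,t$ as in Theorem~\ref{thm:isolated}, every $f(G,x)\ge0$ which vanishes unless $x\in S_\ell(G)$ satisfies
\begin{equation}\label{eq:form}
\E\sum_{d_H(x,y)\le\ell/60}f(G,x)f(G_t,y)\le\Big(3\eps+\frac{C}{m(1-t)}\Big)\E\sum_xf(G,x)^2\,.
\end{equation}
\end{proposition}

The form of the constraints enters through the following lemma, which is proved at the end of this section.

\begin{lemma}\label{lem:fresh}
For every $U$ and $\gamma>0$ there exist $k,n_0$ such that the following holds for either disorder and $n\ge n_0$. If $T\subseteq\Sigma_n$ has Hamming diameter at most $n/4$, then the probability that exactly one point of $T$ satisfies $k$ independent constraints is at most $\gamma$.
\end{lemma}

\paragraph{The Gaussian case:} We reduce both statements to the Rademacher case. There we will prove~\eqref{eq:form} in a slightly more general form: $S(G)$ may be replaced by $S(G)\cap\mathcal X$ for any fixed $\mathcal X\subseteq\Sigma_n$, with isolation measured inside this set and with the same constants.

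Fix $n,m,t$ and an integer $b$. Take Rademacher disorder in dimension $nb$, and let $\mathcal X$ consist of the points of $\Sigma_n$ with each coordinate repeated $b$ times. This is the $n$-dimensional model for the matrix $G^{(b)}$ of block sums divided by $\sqrt b$, with all distances multiplied by $b$. As $b\to\infty$, the pair $(G^{(b)},G^{(b)}_t)$ converges in law to the Gaussian pair $(G,G_t)$, and $S(G)$ is locally constant outside a finite union of hyperplanes. So Lemma~\ref{lem:fresh} passes to the limit. So does~\eqref{eq:form} for $f=\tilde f\,\indi\{x\in S_\ell(G)\}$ with $\tilde f\ge0$ bounded and continuous. A general $f$ is handled by approximation in $L^2$.

\paragraph{The Rademacher case:} From now on $S(G)$ stands for $S(G)\cap\mathcal X$, and we normalize $\E\sum_xf(G,x)^2=1$. Let $k$ and $n_0$ be given by Lemma~\ref{lem:fresh} with $\gamma=\eps^2/200$. Put $s=\sqrt t$ and define three measures on $\Sigma_n$:
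\[
\pi_G(x)=\P\big(x\in S_\ell(G_s)\,|\,G\big)\,,\qquad w_G(x)=\E\big[f(G_s,x)\,|\,G\big]\,,\qquad\sigma_G(x)=\E\big[f(G_s,x)^2\,|\,G\big]\,.
\]
Note that $\E\sigma_G(\Sigma_n)=1$. A set of Hamming diameter at most $\ell$ contains at most one $\ell$-isolated solution, so
\begin{equation}\label{eq:local}
\pi_G(A)\le1\quad\mbox{and}\quad w_G(A)^2\le\sigma_G(A)\qquad\mbox{if }\operatorname{diam}A\le\ell\,.
\end{equation}
Also $w_G(x)^2\le\pi_G(x)\sigma_G(x)$, whence $2w_G(x)w_G(y)\le\sigma_G(x)\pi_G(y)+\sigma_G(y)\pi_G(x)$. For every symmetric set $\mathcal P$ of pairs this gives
\begin{equation}\label{eq:schur}
\sum_{(x,y)\in\mathcal P}w_G(x)w_G(y)\le\sum_x\sigma_G(x)\,\pi_G\big(\{y:(x,y)\in\mathcal P\}\big)\,.
\end{equation}
Let $\rho=\ell/60$ and $r=3\rho$. Two conditionally independent copies of $G_s$ have the law of $(G,G_t)$, so the left-hand side of~\eqref{eq:form} equals
\[
\mathcal F:=\E\sum_{d_H(x,y)\le\rho}w_G(x)w_G(y)\,.
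\]
By~\eqref{eq:local} and~\eqref{eq:schur} we have $\mathcal F\le1$. We will take $C\ge k$, so we may assume that $m\ge k$.

To split $\pi_G$ into clusters we use the coordinate sampling of Indyk and Motwani~\cite{IM}. Independently of $G$, let $J\subseteq[n]$ contain each coordinate independently with probability $1-\eps^{1/\rho}$, so that
\begin{equation}\label{eq:hash}
\P(x_J=y_J)=\eps^{d_H(x,y)/\rho}\,.
\end{equation}
Define a metric $d_J$ by $d_J(x,y)=d_H(x,y)$ if $x_J=y_J$ and $d_J(x,y)=\infty$ otherwise, and let $B(x,\cdot)$ denote its closed balls. Set
\[
\chi_G(x)=\Big(\pi_G\big(B(x,r)\big)-\pi_G\big(B(x,5r)\setminus B(x,r)\big)-\eps^2\Big)_+\in[0,1]\,.
\]
If $2r<d_J(x,y)\le4r$, then the ball of radius $r$ around each of the two points lies in the annulus around the other, so $\chi_G(x)$ and $\chi_G(y)$ cannot both be positive. Hence $d_J\le2r$ is an equivalence relation on $\{\chi_G>0\}$. We call its classes the \emph{clusters} of $G$. They have $d_J$-diameter at most $2r$ and are at $d_J$-distance more than $4r$ from each other. The weight of a cluster $Q$ is
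\[
a(G,Q)=\sum_{x\in Q}w_G(x)\chi_G(x)\,.
\]

\begin{lemma}\label{lem:clusters}
For every fixed $J$, $\displaystyle\E\sum_Qa(G,Q)^2\le\frac{128k}{m(1-t)}$.
\end{lemma}

Assuming this, we finish the proof of the proposition. By~\eqref{eq:hash},
\begin{equation}\label{eq:thinned}
\eps\mathcal F\le\E\sum_{d_J(x,y)\le\rho}w_G(x)w_G(y)\,.
\end{equation}
Call a pair in this sum good if $\chi_G(x),\chi_G(y)\ge\eps^2$, and bad otherwise. The two points of a good pair lie in the same cluster, so the good pairs contribute at most $\eps^{-4}\E\sum_Qa(G,Q)^2$. If $x$ belongs to a bad pair, then some $x'\in B(x,\rho)$ has $\chi_G(x')<\eps^2$, and therefore
\[
\pi_G\big(B(x,\rho)\big)\le\pi_G\big(B(x',r)\big)\le2\eps^2+\pi_G\big(B(x',5r)\setminus B(x',r)\big)\le2\eps^2+\pi_G\big(B(x,16\rho)\setminus B(x,2\rho)\big)\,.
\]
By~\eqref{eq:hash} and~\eqref{eq:local}, the expectation over $J$ of the right-hand side is at most $3\eps^2$, for every $G$ and $x$. Since $\sigma_G$ does not depend on $J$, inequality~\eqref{eq:schur} shows that the bad pairs contribute at most $3\eps^2$ to~\eqref{eq:thinned}. This proves~\eqref{eq:form} with $C=128k/\eps^5$. It remains to prove the two lemmas.

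\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
We attach to each cluster a vector which records its weight and its position. We show that resampling $k$ rows changes this vector by a constant fraction of its length, while flipping single entries changes it very little.

Choose unit vectors $\xi(x)$, $x\in\Sigma_n$, in a Euclidean space, with $\la\xi(x),\xi(y)\ra=e^{-d_H(x,y)/(2r)}$. (Take tensor products of two unit vectors with inner product $e^{-1/(2r)}$.) For a function $u$ of a matrix and one of its clusters, let $\|u\|^2=\E\sum_Q|u(G,Q)|^2$. Define
\[
v(G,Q)=\sum_{x\in Q}w_G(x)\chi_G(x)\xi(x)\,,\qquad\mbox{so that}\qquad e^{-1}\|a\|^2\le\|v\|^2\le\|a\|^2\,.
\]
For an entry $i\in[m]\times[n]$, let $G^i$ be $G$ with that entry flipped. A cluster $Q$ of $G$ meets at most one cluster $Q'$ of $G^i$. If there is one, we say that $(G,Q)$ is \emph{matched} to $(G^i,Q')$. Matching is a measure-preserving involution of the set of matched pairs. Hence
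\[
\Pi_iu(G,Q)=\begin{cases}\frac12\big(u(G,Q)+u(G^i,Q')\big)&\mbox{if $(G,Q)$ is matched to $(G^i,Q')$,}\\0&\mbox{if $(G,Q)$ is not matched,}\end{cases}
\]
defines an orthogonal projection.

\medskip\noindent{\it Step 1: resampling $k$ rows.} Let $K$ be a set of $k$ rows, and let $\Pi$ be the product of the $\Pi_i$, $i\in K\times[n]$, in some order. Unfolding the product gives the following description. Toss a fair coin for each of these entries in turn, and flip the entry on heads. Starting from $Q$, move to the matched cluster at each flip, and abandon the cluster if it is unmatched at any step. The final matrix $G'$ is $G$ with the rows in $K$ resampled. Given $G$ and the coins, the final cluster $Q'$ is a partially defined injective function of $Q$. We have
\[
\la v,\Pi v\ra=\E\sum_Q\la v(G,Q),v(G',Q')\ra\le\E\sum_Qa(G,Q)a(G',Q')\Big(e^{-4}+\indi\{d_H(Q,Q')\le8r\}\Big)\,,
\]
where abandoned clusters are omitted. By injectivity, $\E\sum_Qa(G',Q')^2\le\|a\|^2$.

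Let $A$ be the Hamming $9r$-neighborhood of $Q$. Its diameter is at most $20r=\ell\le n/4$. If $d_H(Q,Q')\le8r$, then $\pi_{G'}(A)>\eps^2$, because $\chi_{G'}>0$ on $Q'$. On the other hand,
\[
\E\big[\pi_{G'}(A)\,|\,G\big]=\P\big(S_\ell(G'_s)\cap A\ne\emptyset\,|\,G\big)\le\P\big(|S(G'_s)\cap A|=1\,|\,G\big)\le\eps^2/200\,.
\]
For the last inequality, note that the rows of $G'_s$ in $K$ are uniform and independent of $G$ and of the other rows, and apply Lemma~\ref{lem:fresh} to the points of $A\cap\mathcal X$ which satisfy the other constraints. So the event $\{d_H(Q,Q')\le8r\}$ has probability at most $1/200$ given $G$. By Cauchy--Schwarz, $\la v,\Pi v\ra\le(e^{-4}+200^{-1/2})\|a\|^2$, and thus
\[
\|a\|\,\|v-\Pi v\|\ge\|v\|^2-\la v,\Pi v\ra\ge\big(e^{-1}-e^{-4}-200^{-1/2}\big)\|a\|^2\ge\|a\|^2/4\,.
\]
For any $u$, the decomposition $v-\Pi_iu=(v-\Pi_iv)+\Pi_i(v-u)$ is orthogonal. By induction,
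\[
\|v-\Pi v\|^2\le\sum_{i\in K\times[n]}\|v-\Pi_iv\|^2\,,
\]
an inequality known from the non-commutative union bound~\cite{Sen,Gao}. Averaging over $K$, we conclude that
\begin{equation}\label{eq:step1}
\|a\|^2\le\frac{16k}{m}\sum_i\|v-\Pi_iv\|^2\,.
\end{equation}

\noindent{\it Step 2: flipping one entry.} For a vector-valued function $F$, let $T_sF(G)=\E[F(G_s)|G]$. We use the standard reverse Poincar\'e inequality
\begin{equation}\label{eq:bessel}
\sum_i\big|T_sF(G)-T_sF(G^i)\big|^2\le\frac4{1-t}\,T_s|F|^2(G)\qquad\mbox{for every }G\,.
\end{equation}
To see it, write $H=G_s$. Then $T_sF(G^i)-T_sF(G)=\E[F(H)(L_i-1)|G]$, where $L_i=\frac{1-sG_iH_i}{1+sG_iH_i}$. Given $G$, the $L_i$ are independent with mean $1$ and variance $4s^2/(1-s^2)$, so~\eqref{eq:bessel} follows from Bessel's inequality.

Let $Q^+$ be the $2r$-neighborhood of $Q$ for $d_J$. For a given $G$ these sets are disjoint and have diameter at most $6r$. Define
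\[
D_i(G,Q)=\Big|\sum_{x\in Q}\big(w_G(x)-w_{G^i}(x)\big)\chi_G(x)\xi(x)\Big|\,,\qquad
\widetilde D_i(G,Q)=\sum_{x\in Q^+}w_G(x)\big|\chi_G(x)-\chi_{G^i}(x)\big|\,.
\]
If $(G,Q)$ is not matched, then $\chi_{G^i}=0$ on $Q$, so $|v(G,Q)|\le\widetilde D_i(G,Q)$. If it is matched to $(G^i,Q')$, then $\chi_G=0$ on $Q'\setminus Q$ and $\chi_{G^i}=0$ on $Q\setminus Q'$, so
\[
v(G,Q)-v(G^i,Q')=\sum_{Q}(w_G-w_{G^i})\chi_G\,\xi+\sum_{Q\cup Q'}w_{G^i}(\chi_G-\chi_{G^i})\,\xi\,.
\]
Since $Q\cup Q'\subseteq(Q')^+$, this has norm at most $D_i(G,Q)+\widetilde D_i(G^i,Q')$. As matching preserves the measure, the two cases together give
\begin{equation}\label{eq:split}
\|v-\Pi_iv\|^2\le\|D_i\|^2+\|\widetilde D_i\|^2\,.
\end{equation}

Fix $(G,Q)$ and apply~\eqref{eq:bessel} to $F(H)=\sum_{x\in Q}f(H,x)\chi_G(x)\xi(x)$. This sum has at most one non-zero term, so $\sum_iD_i(G,Q)^2\le4\sigma_G(Q)/(1-t)$. Next, $\chi_G(x)=(T_sF_x(G)-\eps^2)_+$, where $F_x(H)$ is the number of points of $S_\ell(H)$ in $B(x,r)$ minus their number in $B(x,5r)\setminus B(x,r)$. Since $|F_x|\le1$, inequality~\eqref{eq:bessel} gives $\sum_i|\chi_G(x)-\chi_{G^i}(x)|^2\le4/(1-t)$. By Minkowski's inequality and~\eqref{eq:local},
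\[
\sum_i\widetilde D_i(G,Q)^2\le\frac{4w_G(Q^+)^2}{1-t}\le\frac{4\sigma_G(Q^+)}{1-t}\,.
\]
Summing over $Q$, taking expectations and using~\eqref{eq:split}, we get $\sum_i\|v-\Pi_iv\|^2\le8/(1-t)$. Together with~\eqref{eq:step1} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fresh}]
As explained above, we may assume that the disorder is Rademacher. Replacing $U$ by $-U$ if necessary, assume that $b=\sup U<\infty$. Write $\bar x=x/\sqrt n$. For $A\subseteq\Sigma_n$ and a uniform $g\in\Sigma_n$, let
\[
h(A)=\P\big(\la g,\bar x\ra\in U\mbox{ for some }x\in A\big)\,,\qquad M(A)=\E\max_{x\in A}\la g,\bar x\ra\quad(A\ne\emptyset)\,.
\]
We will tilt the law of one row so that a single point becomes much less likely to survive, while no subset of $T$ becomes much more likely to do so. As one row among many has little effect on survival, single points must be rare.

\medskip\noindent{\it Step 1: $h(A)\to1$ as $M=M(A)\to\infty$, uniformly in $n$ and $A$.} Choose $u\in\R$ and $\beta>0$ with $[u-2\beta,u+2\beta]\subseteq U$. Fix $\Gamma\ge2(|u|+\beta)$ and an integer $L$, and suppose that $M\ge L\Gamma$. Let $g^0,\dots,g^L$ be uniform in $\Sigma_n$ and $\zeta_1,\dots,\zeta_L$ uniform in $[-\Gamma,\Gamma]$, all independent. For $1\le j\le L$, let $x^j=x^j(g^j)$ maximize $\la g^j,\cdot\ra$ on $A$, and let $\theta_j=\zeta_j/M$. Build $g$ as follows. Independently for each coordinate $i$, set $g_i=\mathrm{sign}(\theta_j)g^j_i$ with probability $|\theta_j|$, $1\le j\le L$, and $g_i=g_i^0$ with the remaining probability. Then $g$ is uniform in $\Sigma_n$.

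Given all the $g^j$ and $\zeta_j$, the variable $\la g,\bar x^l\ra$ has variance at most $4L\Gamma/M$ and mean
\[
\sum_{j=1}^L\theta_j\la g^j,\bar x^l\ra+\Big(1-\sum_{j=1}^L|\theta_j|\Big)\la g^0,\bar x^l\ra\,.
\]
For $j\ne l$ we have $\E\la g^j,\bar x^l\ra^2=1$. The variable $\la g^l,\bar x^l\ra$ has mean $M$ and, by the Efron--Stein inequality, variance at most $1$. Therefore
\[
\la g,\bar x^l\ra-\zeta_l-\la g^0,\bar x^l\ra\to0\quad\mbox{in mean square as }M\to\infty\,,
\]
uniformly in $n$ and $A$. By Markov's inequality, with probability at least $1-8/\Gamma^2$, at least half of the indices $l$ satisfy $|\la g^0,\bar x^l\ra|\le\Gamma/2$. Given $g^0,\dots,g^L$, each such index has $|\zeta_l+\la g^0,\bar x^l\ra-u|\le\beta$ independently with probability $\beta/\Gamma$. Hence $1-h(A)\le8/\Gamma^2+(1-\beta/\Gamma)^{L/2}+o(1)$ as $M\to\infty$. The claim follows by taking $\Gamma$ and then $L$ large.

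\medskip\noindent{\it Step 2: the tilt.} Fix $\eta>0$, and choose $M_0>0$ such that $h(A)\ge1-\eta$ whenever $M(A)>M_0$. We may assume that $T$ contains a point $x_0$. For $\Lambda>2|b|$ and $n\ge\Lambda^2$, let $\widetilde\P$ be the product law on $\Sigma_n$ with mean $\Lambda\bar x_0$, and define $\tilde h$ like $h$ under this law. The density of $\widetilde\P$ with respect to the uniform law has second moment $(1+\Lambda^2/n)^n\le e^{\Lambda^2}$.

Every $x\in T$ has $\la x,x_0\ra\ge n/2$, so $\widetilde\E\la g,\bar x\ra\ge\Lambda/2$. Multiplying the coordinates of $g$ by independent signs makes it uniform. Thus symmetrization gives, for non-empty $A\subseteq T$,
\[
\widetilde\E\max_{x\in A}\big|\la g-\widetilde\E g,\bar x\ra\big|\le2\E\max_{x\in A}|\la g,\bar x\ra|\le4M(A)+2\,.
\]
In the last step we bounded the largest absolute value by the range plus the absolute value at one fixed point. By Markov's inequality, $\tilde h(A)\le(4M(A)+2)/(\Lambda/2-b)$. Fix $\Lambda$ so that this is at most $\eta$ whenever $M(A)\le M_0$.

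A single point has $M=0$, and for large $n$ it has $h\ge p_U/2$, where $p_U=\int_U\phi$. Treating separately the cases $M(A)>M_0$, $M(A)\le M_0$ and $A=\emptyset$, we obtain
\begin{equation}\label{eq:tilt}
h(A)-\tilde h(A)\ge\frac{p_U}2\indi\{|A|=1\}-\eta\qquad\mbox{for all }A\subseteq T\,.
\end{equation}

\noindent{\it Step 3: one row among $k+1$.} Let $T_j$ be the set of points of $T$ which satisfy the first $j$ constraints, and let $F(g)=\P(T_{k+1}\ne\emptyset\,|\,g_{k+1}=g)$. By symmetry, conditioning on any other row gives the same function $F$. The variables $F(g_a)-\E F$, $1\le a\le k+1$, are the projections of $\indi\{T_{k+1}\ne\emptyset\}$ on mutually orthogonal subspaces, so $\Var F\le1/(k+1)$. By~\eqref{eq:tilt} and Cauchy--Schwarz,
\[
\frac{p_U}2\P(|T_k|=1)-\eta\le\E\big[h(T_k)-\tilde h(T_k)\big]=\E F-\widetilde\E F\le\frac{e^{\Lambda^2/2}}{\sqrt{k+1}}\,.
\]
It now suffices to take $\eta=p_U\gamma/4$ and then $k$ large.
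\end{proof}

\section{Consequences for search and sampling}

An algorithm is a measurable map which takes $G$ and an independent seed $\omega$ and returns $x^{\alg}\in\Sigma_n$. We denote by $\mu^{\alg}_G$ the law of $x^{\alg}$ given $G$. Throughout this section $m=\lfloor\alpha n\rfloor$, and either disorder is allowed unless stated otherwise.

\begin{definition}[\cite{AG}]\label{def:stable}
A sequence of algorithms is $t_n$-stable if $W_2(\mu^{\alg}_G,\mu^{\alg}_{G_{t_n}})/\sqrt n\to0$ in probability.
\end{definition}

\begin{theorem}\label{thm:stable}
Consider a $t_n$-stable sequence of algorithms.
\begin{enumerate}
\item[(i)] If $\liminf n(1-t_n)>0$, then for every $U$, every $\alpha>0$ and every $\iota\in(0,1/4]$,
\[
\P\big(d_H(x^{\alg},S_{\iota n}(G))\le\iota n/200\big)\to0\,.
\]
\item[(ii)] In the SBP with $\alpha<\asat(\kappa)$, if $\liminf\lambda_n(t_n)>0$, then $\dTV(\mu^{\alg}_G,\mu_G)\to1$ in probability and $W_2(\mu^{\alg}_G,\mu_G)^2\ge\delta n$ whp, with $\delta$ as in Theorem~\ref{thm:uniform}.
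\end{enumerate}
\end{theorem}

The condition in (ii) cannot be weakened: if $\lambda_n(t_n)\to0$, then the exact sampler is $t_n$-stable by Theorem~\ref{thm:uniform}.

\begin{proof}
As $W_2\le2\sqrt n$, stability means that $\E W_2(\mu^{\alg}_G,\mu^{\alg}_{G_{t_n}})=o(\sqrt n)$. By the triangle inequality, replacing $t_n$ by $t_n^j$ multiplies this expectation by at most $j$. So the algorithm is $t_n^{j_n}$-stable for some integers $j_n\to\infty$. Let $\tau=t_n^{2j_n}$. Since
\begin{equation}\label{eq:power}
1-t^j\ge\tfrac12\min\{1,j(1-t)\}\,,
\end{equation}
we have $n(1-\tau)\to\infty$ in case (i), and $\lambda_n(\tau)\to\infty$ in case (ii).

Draw an instance together with an output of the algorithm. Perturb the instance with correlation $t_n^{j_n}$, and move the output by an optimal coupling. Doing this twice, conditionally independently, produces pairs $(G,X)$ and $(G_\tau,Y)$ with $d_H(X,Y)=o_{\P}(n)$. Given $(G,G_\tau)$, the pair $(X,Y)$ is a coupling of $\mu^{\alg}_G$ and $\mu^{\alg}_{G_\tau}$. As in~\cite{HS}, Jensen's inequality gives, for any measurable set $E$,
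\begin{equation}\label{eq:jensen}
\P\big((G,X)\in E\big)^2\le\P\big((G,X)\in E,~(G_\tau,Y)\in E\big)\,.
\end{equation}

For (i), let $E$ be the event in the statement. Replace each of $X,Y$ by a nearest $\iota n$-isolated solution of its instance, when there is one. On the event on the right of~\eqref{eq:jensen}, the two new points are within distance $\iota n/100+o_{\P}(n)$. By Theorem~\ref{thm:isolated} this has probability $o(1)$.

For (ii), Theorem~\ref{thm:uniform} with $\lambda=\infty$ and Markov's inequality give $\eps_n\to0$ such that the set
\[
\mathcal T(G)=\big\{x\in S(G):\P\big(d_H(x,S(G_\tau))\le\delta n\,|\,G\big)\le\eps_n\big\}
\]
satisfies $\mu_G(\mathcal T(G))\to1$ in probability. Let $E=\{(G,x):d_H(x,\mathcal T(G))\le\delta n/3\}$. If both pairs are in $E$ and $d_H(X,Y)\le\delta n/3$, then the point of $\mathcal T(G)$ nearest to $X$ is within $\delta n$ of $S(G_\tau)$. This has probability at most $\eps_n$, because $X$ and $G_\tau$ are independent given $G$. By~\eqref{eq:jensen}, the output is whp at distance more than $\delta n/3$ from $\mathcal T(G)$. Both claims follow.
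\end{proof}

The setting of~\cite{GHLS} compares two runs with the same seed, but allows real outputs, a larger error and sublinear isolation. In this setting Lemma~\ref{lem:fresh} applies directly.

\begin{theorem}\label{thm:seed}
Fix $U$ and $\alpha>0$. Let $1\le\ell=\ell_n\le n$ and $\liminf n(1-t_n)>0$. Let $\mathcal A(G,\omega)\in\R^n$ satisfy $\|\mathcal A(G,\omega)-\mathcal A(G_{t_n},\omega)\|_2/\sqrt\ell\to0$ in probability. Then
\[
\P\big(\|\mathcal A(G,\omega)-x\|_2\le\sqrt\ell/3~\mbox{ for some }x\in S_\ell(G)\big)\to0\,.
\]
The conclusion holds in particular if the coordinates of $\mathcal A$ are polynomials in $G$ of degree $o(\ell)$ and $\E\|\mathcal A\|_2^2=O(n)$.
\end{theorem}

\begin{proof}
Fix $\gamma>0$ and take $k$ from Lemma~\ref{lem:fresh}. Let $G'$ be $G$ with $k$ uniformly chosen rows resampled. Let $\xi$ map $\R^n$ to a Hilbert space so that $\la\xi(u),\xi(u')\ra=e^{-\|u-u'\|_2^2/\ell}$. For fixed $\omega$, expand $\Xi=\xi\circ\mathcal A$ in the Hermite or Walsh basis. A squared coefficient of degree $D$ enters $\E|\Xi(G)-\Xi(G_t)|^2$ with weight $2(1-t^D)$. The corresponding basis function involves at most $D$ rows, so the same coefficient enters $\E|\Xi(G)-\Xi(G')|^2$ with weight at most $2\min\{1,kD/m\}$. By~\eqref{eq:power},
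\[
\E|\Xi(G)-\Xi(G')|^2\le2\max\Big\{1,\frac k{m(1-t_n)}\Big\}\E|\Xi(G)-\Xi(G_{t_n})|^2\to0\,.
\]
So $\|\mathcal A(G,\omega)-\mathcal A(G',\omega)\|_2\le\sqrt\ell/6$ whp. The set $A=\{x\in\Sigma_n:\|x-\mathcal A(G,\omega)\|_2\le\sqrt\ell/2\}$ has Hamming diameter at most $\ell/4$ and is independent of the fresh rows. If the two outputs are within $\sqrt\ell/6$ and the algorithm succeeds on $G'$, then $|S(G')\cap A|=1$. By Lemma~\ref{lem:fresh} this has probability at most $\gamma$, and $\gamma$ is arbitrary.

For polynomials of degree $D$ and $t=1-1/n$, the same expansion gives $\E\|\mathcal A(G,\omega)-\mathcal A(G_t,\omega)\|_2^2\le2D(1-t)\E\|\mathcal A\|_2^2=O(D)$.
\end{proof}

\paragraph{Boolean circuits} Let the disorder be Rademacher. Let $\mathcal C$ be a circuit with input $(G,\omega)$ and output in $\Sigma_n$, made of AND and OR gates of unbounded fan-in, with negations at the inputs. Denote its size by $s(\mathcal C)$ and its depth by $d(\mathcal C)\ge2$. By Boppana's theorem~\cite{Bop}, for fixed $\omega$ each output bit has total influence at most
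\[
\Delta(\mathcal C)=\big(C_0\log s(\mathcal C)\big)^{d(\mathcal C)-1}\,,
\]
where $C_0$ is a universal constant.

\begin{corollary}
If $\Delta(\mathcal C)=o(\ell)$ with $\ell\le n$, then for every $U$ and $\alpha>0$ the output of $\mathcal C$ is an $\ell$-isolated solution with probability $o(1)$. If $\Delta(\mathcal C)=o(n^{3/2})$, then $\mathcal C$ fails to sample from $\mu_G$ in the sense of Theorem~\ref{thm:stable}(ii).
\end{corollary}

\begin{proof}
The influence bound gives $\E\|\mathcal C(G,\omega)-\mathcal C(G_t,\omega)\|_2^2\le2n(1-t)\Delta(\mathcal C)$. Apply Theorem~\ref{thm:seed} with $1-t=1/n$, and Theorem~\ref{thm:stable}(ii) with $1-t=n^{-3/2}$.
\end{proof}

Thus circuits of polynomial size and depth $\beta\log n/\log\log n$ cannot find an $\Omega(n)$-isolated solution if $\beta<1$, and cannot sample if $\beta<3/2$. The bounds of~\cite{AG} rule out sampling for $\beta<1$.

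\appendix

\section{A stable algorithm at smaller noise}\label{app}

Here we show that the noise scale in Theorems~\ref{thm:isolated} and~\ref{thm:stable}(i) cannot be lowered by more than a factor of order $(\log n)^2$. The algorithm below is not efficient.

\begin{proposition}
Consider the Gaussian SBP with $\alpha$ small enough in terms of $\kappa$. There exist $\iota>0$ and an algorithm which outputs an $\iota n$-isolated solution with probability at least $3/4-o(1)$, and which is $t_n$-stable whenever $n(\log n)^2(1-t_n)\to0$.
\end{proposition}

\begin{proof}
Let $A$ be a large constant, let $s_0=n^{-1/2}$, and let $s_1\in(0,1/e)$ solve $As_1\log(1/s_1)=1$. Let $b(s)$ be the continuous non-decreasing function which vanishes for $s\le0$, is linear on $[0,s_0]$, equals $\sqrt{As\log(1/s)}$ on $[s_0,s_1]$, and equals $1$ afterwards. Put $\psi(z)=b(\kappa-|z|)$. For $A$ large we have $2s_1\le\kappa$ and $p_\psi:=\E\psi(Z_0)^2\ge p/2$. Moreover
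\[
\E\psi'(Z_0)^2\le\int b'(s)^2\,\mathrm ds\le A\log\frac1{s_0}+\int_{s_0}^{s_1}\frac{A\log(1/s)}{4s}\,\mathrm ds=O((\log n)^2)\,.
\]
Define
\[
f(G,x)=(2^np_\psi^m)^{-1/2}\prod_{a=1}^m\psi\big(\la g_a,x\ra/\sqrt n\big)\,,\qquad L=\sum_xf(G,x)^2\,,
\]
so that $\E L=1$. The algorithm selects $x$ with probability $f(G,x)^2/\max(L,1/2)$. With the remaining probability it outputs a fixed point.

\medskip\noindent{\it Stability.} By the Hermite expansion, $p_\psi-\E\psi(Z_0)\psi(Z_t)\le(1-t)\E\psi'(Z_0)^2$. Hence
\[
\E\sum_x\big(f(G,x)-f(G_t,x)\big)^2=2-2\Big(\frac{\E\psi(Z_0)\psi(Z_t)}{p_\psi}\Big)^m=O\big(n(\log n)^2(1-t)\big)\,.
\]
The map $u\mapsto u/\max(\|u\|_2,2^{-1/2})$ is $\sqrt2$-Lipschitz, and $\sum_x|u_x^2-\tilde u_x^2|\le2\|u-\tilde u\|_2$ on the unit ball. So $\E\dTV(\mu^{\alg}_G,\mu^{\alg}_{G_{t_n}})\to0$, which implies stability.

\medskip\noindent{\it A solution is selected.} The function $\psi^2$ is even and has variance at most $1$, so $\E\psi(Z_0)^2\psi(Z_R)^2\le p_\psi^2+R^2$. With $R$ the average of $n$ independent signs, $\E L^2\le\E e^{4\alpha nR^2/p^2}\le(1-8\alpha/p^2)^{-1/2}$. For $\alpha$ small, independently of $A$, Chebyshev's inequality gives $\P(L\ge1/2)\ge3/4$. On this event the algorithm selects a solution.

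\medskip\noindent{\it It is isolated.} Let $\iota=s_1^2$. The probability of selecting a solution which is not $\iota n$-isolated is at most
\[
2\sum_{1\le d\le\iota n}\binom nd(1-\theta_d)^m\,,\qquad\theta_d=p_\psi^{-1}\E\big[\psi(Z_0)^2;\,|Z_R|>\kappa\big]\,,\quad R=1-2d/n\,.
\]
Put $\eta=\sqrt{d/n}\in[s_0,s_1]$ and write $Z_R=RZ_0+\sqrt{1-R^2}\,W$, where $\sqrt{1-R^2}\ge\eta$. If $\kappa-2\eta\le Z_0\le\kappa-\eta$ and $W>2+2\kappa$, then $Z_R>\kappa$ and $\psi(Z_0)^2\ge A\eta\log(1/\eta)$. Thus $\theta_d\ge c(\kappa)A(d/n)\log(n/d)$. Choose $A$ so that $c(\kappa)Am/n\ge3$ for large $n$. The $d$th term of the sum is then at most $(ed^2/n^2)^d$, and the sum tends to zero.
\end{proof}

\end{document}
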